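\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ori}{or}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}

\title{The scope of Levi's extension lemma in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a lemma of Levi from 1926, any two points of a pseudoline arrangement can be joined by a pseudoline. The analogous statement for $d$ points in dimension $d\ge3$ is false in general. Bergold, Felsner, and Scheucher recovered a version with two points for signotopes in even dimensions.

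We study the largest class of pseudohyperplane arrangements that is closed under extensions through $d$ prescribed crossing points. For $d\ge 3$, its simple members are exactly the simple arrangements that have coordinates in an ordered skew field. Our main result is that membership in this class is undecidable, already for signotopes and in every fixed dimension $d\ge3$. We also show that almost all of its simple members are not realizable over the reals. For two prescribed points, we construct in every dimension, even or odd, a closed class with $2^{\Theta(n^d)}$ simple members on $n$ elements.
\end{abstract}

\section{Introduction}

Through any $d$ crossing points of a hyperplane arrangement in $d$-space one can draw a hyperplane. The new hyperplane creates new crossing points, which may be prescribed in turn, and this process never gets stuck. Levi discovered that in the plane the same is true without straightness. Recall that a \emph{pseudoline arrangement} in the projective plane is a finite family of non-separating simple closed curves, any two of which meet in exactly one point.

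\begin{theorem}[Levi's extension lemma \cite{Levi}]\label{thm:levi}
If two points do not lie on a common member of a pseudoline arrangement, then a pseudoline through both points can be added to the arrangement.
\end{theorem}

For pseudoplanes in $3$-space the lemma fails with three prescribed points, as shown by Goodman and Pollack \cite{GP81}, and even with two, as shown by Richter-Gebert \cite{RG}. An extension theorem in higher dimensions can therefore hold only within a subclass. Bergold, Felsner, and Scheucher \cite{BFS} proved such a theorem for two prescribed points and signotopes of odd rank, that is, in even dimensions. For signotopes of ranks $4,6,8,10$, and $12$ they gave counterexamples.

Instead of testing a given class, we ask which classes admit an extension theorem at all. For the full lemma we describe the largest such class (Theorem~\ref{thm:char}) and prove that no algorithm recognizes its members (Theorem~\ref{thm:undec}). For two prescribed points we show that there are large classes regardless of parity (Theorem~\ref{thm:two}).

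\subsection{Oriented matroids and signotopes}

Arrangements of pseudohyperplanes in projective $d$-space are described by oriented matroids of rank $r=d+1$; we refer to \cite{OM} for the theory. Our oriented matroids have no loops and no parallel elements. Simple arrangements correspond to \emph{uniform} oriented matroids. A \emph{crossing point} is a pair $\pm Y$ of cocircuits, and it \emph{lies on} the element $e$ if $Y_e=0$. Extensions always preserve the rank, so a crossing point remains a crossing point in every extension.

An \emph{$r$-signotope} on $[n]$ is a map $\sigma:\binom{[n]}r\to\{+,-\}$ such that, for each $X=\{x_1<\dots<x_{r+1}\}$, the sequence
\[
\sigma(X\setminus\{x_1\}),\ \dots,\ \sigma(X\setminus\{x_{r+1}\})
\]
changes sign at most once. The alternating extension of $\sigma$ is the chirotope of a uniform oriented matroid of rank $r$ \cite{Ziegler,FW}, and we regard signotopes as oriented matroids in this way. Every uniform oriented matroid of rank $3$ becomes a $3$-signotope after relabeling and reorientation \cite{Goodman,FW}.

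\subsection{The largest class with an extension theorem}

\begin{definition*}
A class $\calC$ of oriented matroids of rank $r$ is \emph{$t$-closed} if the following holds for every $M\in\calC$. Whenever $t$ crossing points of $M$ do not lie on a common element, $M$ has an extension $M^\ast\in\calC$ by one element on which all of them lie.
\end{definition*}

As in Levi's lemma, the prescribed incidences are kept in $M^\ast$. This differs from \cite{BFS}, where the new element is afterwards perturbed into general position. By Theorem~\ref{thm:levi}, the class of all oriented matroids of rank $3$ is $2$-closed. A union of $t$-closed classes is $t$-closed. Hence there is a largest $(r-1)$-closed class of rank $r$, which we call the \emph{Levi class} $\calL_r$.

The Levi class is related to adjoints, which were introduced for matroids by Cheung \cite{Cheung} and studied for oriented matroids by Bachem and Kern \cite{BK}. Choose one cocircuit $Y$ from each crossing point of $M$. An \emph{adjoint} of $M$ is an oriented matroid of the same rank on the set of chosen cocircuits, in which $(Y_e)_Y$ is a cocircuit for each element $e$ of $M$.

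\begin{theorem}[Description of the Levi class]\label{thm:char}
For a connected oriented matroid $M$ of rank $r\ge4$ the following are equivalent.
\begin{enumerate}[(i)]
\item $M$ belongs to $\calL_r$.
\item There is an infinite sequence $M,M',M'',\dots$ in which each term is an adjoint of the preceding one.
\item $M$ is realizable over an ordered skew field.
\end{enumerate}
\end{theorem}

Here connectivity refers to the underlying matroid. It holds for every uniform oriented matroid with more than $r$ elements. The idea that closing a geometry under joins and intersections produces coordinates is classical \cite{Hilbert,VY}, and Theorem~\ref{thm:char} is its form for oriented matroids. We use it as the starting point for our main result.

\begin{theorem}[Undecidability]\label{thm:undec}
For every fixed $r\ge4$, no algorithm decides whether a given $r$-signotope belongs to $\calL_r$. The same holds for the existence of an infinite sequence of adjoints.
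\end{theorem}

In particular, there is no effective criterion, such as a finite or decidable list of forbidden minors, for the arrangements to which Levi's lemma can be applied indefinitely. Realizability over $\R$, in contrast, is decidable by Tarski's theorem. A failure of the lemma can also occur very late. Say that every oriented matroid \emph{survives $0$ steps}. Say that $M$ \emph{survives $k+1$ steps} if any $r-1$ crossing points not on a common element admit a one-element extension through them that survives $k$ steps.

\begin{corollary}\label{cor:late}
Let $r\ge 4$. There is no computable function $k(n)$ such that every $r$-signotope on $[n]$ that survives $k(n)$ steps survives any number of steps.
\end{corollary}

The closest earlier result is by K\"uhne, Pendavingh, and Yashfe \cite{KPY}, who showed that representability of matroids over skew fields is undecidable. Their von Staudt constructions express equations by incidences, and no order is involved. A signotope has no incidences, so only strict inequalities are available to us. The source of undecidability in our proof is a group constructed by Bludov and Glass \cite{BG}.

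\subsection{The size of closed classes}

For fixed $r\ge3$, there are $2^{\Theta(n^{r-1})}$ uniform oriented matroids of rank $r$ on $[n]$ \cite[Corollary~7.4.3]{OM}. Only $2^{O(n\log n)}$ of them are realizable over $\R$ \cite{Alon,GP86}. The Levi class is much larger than the realizable class.

\begin{theorem}\label{thm:count}
For every fixed $r\ge4$, the class $\calL_r$ contains $2^{\Omega(n^{\lfloor r/4\rfloor+1})}$ uniform oriented matroids on $[n]$. In particular, almost all of its uniform members are not realizable over $\R$.
\end{theorem}

We do not know the correct exponent in Theorem~\ref{thm:count}. With two prescribed points, the largest possible exponent is attained in every rank.

\begin{theorem}[An extension theorem for two points]\label{thm:two}
For every fixed $r\ge4$, there is a $2$-closed class of rank $r$ that contains $2^{\Theta(n^{r-1})}$ uniform oriented matroids on $[n]$.
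\end{theorem}

\section{Preliminaries}\label{sec:prelim}

An \emph{ordered group} is a group with a total order that is invariant under multiplication from both sides. An \emph{ordered skew field} is a skew field $K$ with a set of positive elements that is closed under sums and products and contains exactly one of $\lambda,-\lambda$ for each $\lambda\ne0$. We use three standard facts; see \cite{Fuchs}.
\begin{itemize}
\item Free groups can be ordered.
\item An ordered group whose only convex subgroups are the trivial group and the whole group is Archimedean, and hence abelian (H\"older's theorem).
\item Every ordered group embeds, with its order, in the group of positive elements of an ordered skew field (the Mal'cev--Neumann theorem \cite{Neumann}).
\end{itemize}

Let $K$ be an ordered skew field. Vectors in $K^r$ are columns, scalars act from the right, and $e_1,\dots,e_r$ are the unit vectors. Commutators in $K\setminus\{0\}$ are positive, so the Dieudonn\'e determinant \cite[Chapter~IV]{Artin} of a square matrix has a well-defined sign. We denote it by $\ori(v_1,\dots,v_r)\in\{+,0,-\}$, where the $v_i$ are the columns. This sign is multiplicative, vanishes exactly for dependent columns, and behaves as usual under column operations. Consequently, if all columns but one are fixed, it is the sign of a linear form in the remaining column.

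For a finite spanning family $(v_e)$ in $K^r$, these signs form a chirotope. Indeed, let $y_1,\dots,y_r$ be a basis, let $x_1=\sum y_i\lambda_i$, and let $f$ be a linear form with $\sgn f(v)=\ori(v,x_2,\dots,x_r)$. Then the Grassmann--Pl\"ucker sign condition follows from $f(x_1)=\sum f(y_i)\lambda_i$. An oriented matroid obtained in this way is \emph{realizable over $K$}. Its cocircuits are the sign vectors $(\sgn f(v_e))_e$ of the nonzero forms $f$ that vanish on $r-1$ independent members of the family.

\begin{lemma}\label{lem:general}
Any $n\ge r$ vectors in $K^r$ can be moved so that any $r$ of them are independent and all nonzero values of $\ori$ are preserved.
\end{lemma}

\begin{proof}
We move the vectors one after the other. When it is the turn of $v_i$, consider the subspaces spanned by at most $r-1$ of its predecessors. Since $K$ is infinite, some vector $u$ lies in none of them. Each of these subspaces contains $v_i+u\varepsilon$ for at most one $\varepsilon$. The signs to be preserved are finitely many strict linear inequalities in $v_i$, and they hold at $v_i+u\varepsilon$ for all sufficiently small $\varepsilon>0$ in $K$. There are infinitely many such $\varepsilon$, so one of them avoids all the subspaces.
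\end{proof}

The next lemma is a signed version of Menelaus' theorem. For $k\ge3$ define vectors in $K^k$ by
\[
p_j(x)=e_jx+e_{j+1}\quad(1\le j<k),\qquad p_k(z)=e_1z+(-1)^ke_k .
\]

\begin{lemma}\label{lem:cycle}
We have $\ori\bigl(p_1(x_1),\dots,p_{k-1}(x_{k-1}),p_k(z)\bigr)=(-1)^{k-1}\sgn(z-x_1\cdots x_{k-1})$.
\end{lemma}

\begin{proof}
Modulo the first $k-1$ columns we have $e_{j+1}\equiv-e_jx_j$. Thus the last column can be replaced by $e_1(z-x_1\cdots x_{k-1})$. After extracting the scalar, further column operations lead to $(e_2,\dots,e_k,e_1)$, which has sign $(-1)^{k-1}$.
\end{proof}

\section{The Levi class and ordered skew fields}\label{sec:char}

The main step towards Theorem~\ref{thm:char} is the following proposition. Its proof obtains a skew field from the underlying matroids and then an order from the orientation.

\begin{proposition}\label{prop:chain}
Let $M_0\subseteq M_1\subseteq\cdots$ be a chain of extensions of rank $r\ge4$, with $M_0$ connected. Suppose that any $r-1$ crossing points of any $M_i$ lie on a common element of some $M_j$. Then $M_0$ is realizable over an ordered skew field.
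\end{proposition}

\begin{proof}
Let $N$ be the union of the underlying matroids. In this proof, \emph{points}, \emph{lines}, and \emph{hyperplanes} are the flats of $N$ of rank $1$, $2$, and $r-1$. Each hyperplane $H$ comes from a crossing point of $M_i$ for all large $i$. The corresponding cocircuits combine to a sign function $c_H$ that vanishes exactly on $H$. It is unique up to negation and orthogonal to all signed circuits.

By assumption any $r-1$ hyperplanes share a point. A line is an intersection of $r-2$ hyperplanes, so every line meets every hyperplane. Moreover, $N$ is connected because it has the connected spanning restriction $M_0$ and no loops. A connected simple matroid of finite rank $r\ge4$ in which every line meets every hyperplane is the projective geometry of $K^r$ for some skew field $K$. This is the theorem of Veblen and Young \cite{VY}, combined with Birkhoff's decomposition of modular geometric lattices \cite[Chapter~IV]{Birkhoff}. Since the Fano plane is not orientable, $K$ has at least three elements.

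Fix a hyperplane $H_\infty$, identify its complement with the affine space $K^{r-1}$, and reorient so that $c_{H_\infty}$ is positive on all affine points. Three distinct collinear affine points form a circuit. By orthogonality to $c_{H_\infty}$, exactly one of them has the sign opposite to the other two. We say that this point lies \emph{between} the others.

Let $H\ne H_\infty$ be a hyperplane, let $p,q$ be distinct affine points outside $H$, and let $x$ be the intersection of $H$ with the line $pq$. Then
\begin{equation}\label{eq:sides}
c_H(p)\ne c_H(q)\quad\Longleftrightarrow\quad x\text{ is affine and lies between $p$ and $q$}.
\end{equation}
Indeed, by orthogonality to $c_H$, the left side says that $p$ and $q$ have equal signs in the circuit $\{p,q,x\}$. For affine $x$ this is the definition of betweenness. For $x\in H_\infty$ it is excluded by orthogonality to $c_{H_\infty}$.

For an affine point $p$, a vector $v\ne0$, and a scalar $\alpha\ne0$, put $s(p,v,\alpha)=-$ if $p$ lies between $p+v$ and $p+v\alpha$, and put $s(p,v,\alpha)=+$ otherwise. We claim that this sign depends only on $\alpha$. Suppose first that a linear form $f$ satisfies $f(v)=f(v')=1$ and $f(p)=f(p')$. Let $H$ be the hyperplane with affine part $\{f=f(p)\}$. For $\lambda\ne0$, the points $p+v\lambda$ and $p'+v'\lambda$ either coincide or span a line that meets $H$ at infinity. By \eqref{eq:sides} they have the same sign under $c_H$. Another application of \eqref{eq:sides} gives
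\[
s(p,v,\alpha)=c_H(p+v)\,c_H(p+v\alpha)=s(p',v',\alpha).
\]
For arbitrary $(p,v)$ and $(p',v')$, choose $u$ outside $vK\cup v'K\cup(p-p')K$. A suitable form exists for each step of the sequence $(p,v),(p,u),(p',u),(p',v')$. This proves the claim, and we write $s(\alpha)$ from now on.

With $H$ as above,
\[
s(\mu)\,s(\mu\alpha)=c_H(p+v\mu)\,c_H(p+v\mu\alpha)=s(p,v\mu,\alpha)=s(\alpha),
\]
so $s$ is multiplicative. Now take three points of a parametrized line, with distinct parameters $\lambda,\mu,\nu$. The first lies between the others if and only if $s(\mu-\lambda)s(\nu-\lambda)=-$. Exactly one of the three expressions of this kind is negative, and their product is $s(-1)^3$. Hence $s(-1)=-$. If $s(\alpha)=s(\beta)=+$, then $0$ lies between $\alpha$ and $-\beta$. So $-\beta$ does not lie between $0$ and $\alpha$, which means $s(\beta)s(\alpha+\beta)=+$. Therefore $K$ is an ordered skew field with $\sgn=s$.

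In particular $K$ is infinite, so some hyperplane avoids the finitely many elements of $M_0$. We repeat the construction with this hyperplane as $H_\infty$. If $H$ is given by an affine equation $g=0$, then \eqref{eq:sides} shows that $c_H=\pm\sgn g$ on the affine points. Thus the vectors $(1,p)$, for the elements $p$ of $M_0$, have the same matroid and the same signed cocircuits as a reorientation of $M_0$. Negating some of them yields a realization of $M_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

(iii)$\Rightarrow$(i). In a realization over $K$, any $r-1$ crossing points are given by $r-1$ linear forms on $K^r$. These forms vanish on a common nonzero vector. If the crossing points do not lie on a common element, this vector is not parallel to any old one, and we add it. Hence the oriented matroids of rank $r$ that are realizable over $K$ form an $(r-1)$-closed class.

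(i)$\Rightarrow$(iii). Put $M_0=M$. Given $M_i\in\calL_r$, treat the finitely many $(r-1)$-tuples of its crossing points one after the other. This yields an extension $M_{i+1}\in\calL_r$ in which each tuple lies on a common element. Now Proposition~\ref{prop:chain} applies.

(iii)$\Rightarrow$(ii). The forms that define the chosen cocircuits are vectors of the dual space, which is a right vector space over the opposite skew field. Each element of $M$ acts as a form on this space and vanishes on $r-1$ independent ones among these vectors. So they realize an adjoint, again over an ordered skew field, and we can iterate.

(ii)$\Rightarrow$(iii). Let $E$ be the ground set of $M$. Each $e\in E$ gives a cocircuit of $M'$, and distinct elements give distinct crossing points. After a reorientation we may therefore regard $E$ as a set of elements of $M''$. Each element $Y$ of $M'$ gives a cocircuit of $M''$, whose restriction to $E$ is $Y$. So every covector of $M$ is a covector of $M''|_E$. As $M''|_E$ has rank at most $r$, it equals $M$; see \cite[Section~7.7]{OM}. Any $r-1$ elements of $M'$ are zeros of a cocircuit of $M'$. This means that any $r-1$ crossing points of $M$ lie on a common element of $M''$. The same holds for all later terms, so Proposition~\ref{prop:chain} applies to the chain formed by every second term. \qed

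\section{Undecidability}\label{sec:undec}

We start from the following result.

\begin{theorem}[{Bludov and Glass \cite[Theorem~A]{BG}}]\label{thm:BG}
There is a finitely presented group that can be ordered and whose word problem is undecidable.
\end{theorem}

Fix such a group $G$ with a finite presentation. We translate its word problem first into strict inequalities, then into simple pseudoline arrangements, and finally into signotopes of rank $r$.

Strict inequalities cannot force a relator to be trivial. However, with the help of a commutator $[a,b]=aba^{-1}b^{-1}$ they can force it to be infinitesimal, and this is enough. For a word $w$ in the generators, consider the system
\begin{equation}\label{eq:system}
1<b<a<w,\qquad \rho^{\delta}<[a,b],\qquad g^{\delta}ag^{-\delta}<a^2 .
\end{equation}
Here $\rho$ ranges over the relators, $g$ over the generators, and $\delta$ over $\pm1$. The unknowns are the generators and two further symbols $a,b$.

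\begin{lemma}\label{lem:group}
The system \eqref{eq:system} has a solution in some ordered group if and only if $w\ne1$ in $G$.
\end{lemma}

\begin{proof}
Suppose $w\neq1$. Reversing the order of $G$ if necessary, we have $w>1$. Let $H$ be the integer Heisenberg group with generators $a,b$. Its elements have a unique form $a^ib^j[a,b]^k$, and the lexicographic order on $(i,j,k)$ makes it an ordered group. Order $G\times H$ lexicographically, comparing the first coordinate first. All relators are trivial, and all generators of $G$ commute with $a$. Hence \eqref{eq:system} holds.

Conversely, take a solution in an ordered group $\Gamma$, and let
\[
N=\{x\in\Gamma: x^m<a\text{ for all }m\in\Z\}.
\]
With $|x|=\max(x,x^{-1})$ we have $|xy|\le\max(|x|,|y|)^2$, so $N$ is a convex subgroup. For $x\in N$ and $m\in\Z$,
\[
(g^\delta xg^{-\delta})^{2m}<g^\delta ag^{-\delta}<a^2 ,
\]
and hence $(g^\delta xg^{-\delta})^{m}<a$. Thus the values of the generators normalize $N$.

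Next we show that $[a,b]\in N$. Every element of the group $B=\langle a,b\rangle$ lies between two powers of $a$. So a convex subgroup of $B$ is proper if and only if it does not contain $a$, and this holds if and only if it is contained in $N$. Therefore $N\cap B$ is the largest proper convex subgroup of $B$. It is normal, since conjugation preserves the order. By H\"older's theorem the quotient is abelian, so $[a,b]\in N$.

As $[a,b]^{-1}<\rho<[a,b]$, the values of all relators lie in $N$. If $w=1$ in $G$, then $w$ is a product of conjugates of relators and their inverses by words in the generators. Its value then lies in $N$, contrary to $a<w$.
\end{proof}

A \emph{product system} consists of two disjoint finite sets $X,Y$ of unknowns and finitely many inequalities $xy<x'y'$ with $x,x'\in X$ and $y,y'\in Y$.

\begin{lemma}\label{lem:product}
From a finite system of strict inequalities between group words one can compute a product system that is solvable in some ordered group if and only if the given system is.
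\end{lemma}

\begin{proof}
Put the given unknowns and a new unknown $x_0$ into $X$, and put a new unknown $y_0$ into $Y$. Write each given inequality as $1<\ell_1\cdots\ell_k$, where each $\ell_j$ is an unknown or the inverse of one. For this inequality introduce new unknowns $x_1,\dots,x_k\in X$ and $y_1,\dots,y_k\in Y$, and require
\begin{align*}
x_0y_j&<gy_0\quad\text{if }\ell_j=g, & gy_j&<x_0y_0\quad\text{if }\ell_j=g^{-1},\\
x_jy_0&<x_{j-1}y_j\quad(1\le j\le k), & x_0y_0&<x_ky_0 .
\end{align*}
In a solution of the product system we may replace each $x\in X$ by $x_0^{-1}x$ and each $y\in Y$ by $yy_0^{-1}$. Then $x_0=y_0=1$, and the requirements give $y_j<\ell_j$ and $1<x_k\le\ell_1\cdots\ell_k$.

Conversely, take a solution of the given system in $\Gamma$. Order $\Gamma\times\Z$ lexicographically, and let $t$ be the positive generator of the second factor. Then $x_0=y_0=1$, $y_j=\ell_jt^{-1}$, and $x_j=\ell_1\cdots\ell_jt^{-2j}$ solve the product system.
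\end{proof}

By Lemma~\ref{lem:cycle}, a product system describes points on the three sides of a triangle. To avoid collinearities, we replace each such point by two points on opposite sides of its line. Replacing a constrained point by several surrounding points is a device familiar from the universality theorem \cite{Mnev,Shor}.

\begin{proposition}\label{prop:rank3}
From a product system one can compute a finite set of uniform oriented matroids of rank $3$ with the following property. The system is solvable in some ordered group if and only if some member of the set is realizable over an ordered skew field.
\end{proposition}

\begin{proof}
The ground set consists of three elements $1,2,3$, and of two elements $u^+,u^-$ for each $u\in X\cup Y\cup Z$. Here $Z$ contains one symbol for each inequality. We take all uniform chirotopes $\chi$ on this set that satisfy the following conditions.
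\begin{enumerate}[(a)]
\item $\chi(1,2,3)=+$, and the triple $\bigl(\chi(v,2,3),\chi(1,v,3),\chi(1,2,v)\bigr)$ equals
\[
(+,+,\pm)\text{ for }v=x^\pm,\qquad(\pm,+,+)\text{ for }v=y^\pm,\qquad(+,\pm,-)\text{ for }v=z^\pm,
\]
where $x\in X$, $y\in Y$, $z\in Z$.
\item If $z$ stands for $xy<x'y'$, then $\chi(x^\alpha,y^\beta,z^\gamma)=+$ and $\chi(x'^\alpha,y'^\beta,z^\gamma)=-$ for all signs $\alpha,\beta,\gamma$.
\end{enumerate}

Suppose one of them is realized over $K$. After a linear transformation, the elements $1,2,3$ are the unit vectors, and (a) lists the signs of the coordinates. So $x^+$ and $x^-$ have a positive combination of the form $p_1(\bar x)$ with $\bar x>0$. Likewise we obtain $p_2(\bar y)$ and $p_3(\bar z)$ with $\bar y,\bar z>0$. In each column, $\ori$ is the sign of a linear form, so the signs in (b) pass to these positive combinations. Lemma~\ref{lem:cycle} with $k=3$ now gives $\bar x\bar y<\bar z<\bar x'\bar y'$. This is a solution in the group of positive elements of $K$.

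Conversely, take a solution in an ordered group. By the Mal'cev--Neumann theorem we may assume that it consists of positive elements of an ordered skew field. For each inequality put $z=(xy+x'y')/2$. Represent $1,2,3$ by the unit vectors, and represent both copies of $x$, $y$, and $z$ by $p_1(x)$, $p_2(y)$, and $p_3(z)$, respectively. Then (a) and (b) hold, except that the coordinates marked $\pm$ are zero. One vector at a time, give these coordinates values of the required sign, small enough to preserve all nonzero orientations. Finally apply Lemma~\ref{lem:general}. The result realizes a uniform chirotope that satisfies (a) and (b).
\end{proof}

To raise the rank we use a known lifting of signotopes; see \cite{FW}.

\begin{lemma}\label{lem:lift}
Let $\sigma$ be an $r$-signotope on $[n]$. For $x_1<\dots<x_{r+1}$ in $[n+1]$, put $\tau(x_1,\dots,x_{r+1})=\sigma(x_1,\dots,x_r)$. Then $\tau$ is an $(r+1)$-signotope, and it is realizable over an ordered skew field $K$ if and only if $\sigma$ is.
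\end{lemma}

\begin{proof}
The sign sequence of $\tau$ on $x_1<\dots<x_{r+2}$ is the sequence of $\sigma$ on $x_1<\dots<x_{r+1}$ with its last entry repeated. So $\tau$ is a signotope.

Let $v_1,\dots,v_n\in K^r$ realize $\sigma$, and put $v_{n+1}=0$. We append last coordinates $h_1,\dots,h_{n+1}$, chosen in this order. For $x_1<\dots<x_{r+1}$, the vectors $v_{x_1},\dots,v_{x_r}$ form a basis. Column operations therefore turn the last column into $(0,h_{x_{r+1}}-c)$, where $c$ depends only on earlier choices. The orientation is $\sigma(x_1,\dots,x_r)\sgn(h_{x_{r+1}}-c)$. If each $h_i$ is sufficiently large, we obtain $\tau$.

Conversely, in a realization of $\tau$ we may assume that $n+1$ is represented by $e_{r+1}$. Deleting the last coordinate of the other vectors gives a realization of $\sigma$, up to a global sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}

Given a word $w$, apply Lemma~\ref{lem:product} and Proposition~\ref{prop:rank3} to the system \eqref{eq:system}. Turn each resulting oriented matroid into a $3$-signotope by trying all relabelings and reorientations. Then apply Lemma~\ref{lem:lift} exactly $r-3$ times. We have computed a finite list of $r$-signotopes, each with more than $r$ elements. By Lemma~\ref{lem:group}, one of them is realizable over an ordered skew field if and only if $w\ne1$ in $G$.

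By Theorem~\ref{thm:char}, an algorithm for either property in Theorem~\ref{thm:undec} would thus solve the word problem of $G$. This contradicts Theorem~\ref{thm:BG}. \qed

\subsection{Proof of Corollary~\ref{cor:late}}

Every member of $\calL_r$ survives any number of steps. Conversely, surviving $k+1$ steps implies surviving $k$ steps, and an oriented matroid has only finitely many one-element extensions. So the oriented matroids that survive any number of steps form an $(r-1)$-closed class, which is therefore $\calL_r$. Whether a given oriented matroid survives a given number of steps can be decided by exhaustive search. A computable function $k(n)$ would hence decide which signotopes belong to $\calL_r$, contrary to Theorem~\ref{thm:undec}. \qed

\section{The Levi class is large: proof of Theorem~\ref{thm:count}}\label{sec:count}

Put $s=\lfloor r/4\rfloor$, $k=4s$, and $q=\lfloor(n-3)/k\rfloor$, and let $n$ be large. We encode an arbitrary table of signs
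\[
\eta:[q]\times\{0,\dots,q^s-1\}\to\{1,-1\}
\]
in a uniform member of $\calL_r$.

Let $F$ be the free group on $t,h_1,\dots,h_q$. We let it act on $\Q$ by increasing bijections with
\[
t(\omega)=\omega+1,\qquad h_\ell(i)=i-\eta(\ell,i)/3\quad(0\le i<q^s).
\]
Such maps $h_\ell$ exist by piecewise linear interpolation. Let $A$ be the free abelian group on symbols $c_\omega$, $\omega\in\Q$. Call an element of $A$ positive if its nonzero exponent with the largest index is positive. Then $c_\omega$ increases with $\omega$, and $F$ acts on $A$ by order-preserving automorphisms. The semidirect product $A\rtimes F$, in which $fc_\omega f^{-1}=c_{f(\omega)}$, is therefore an ordered group: we fix an order on $F$ and use the order of $A$ to break ties. Embed this group in the positive elements of an ordered skew field $K$.

Write $i=a_0+a_1q+\dots+a_{s-1}q^{s-1}$ with digits $0\le a_j<q$, and put
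\[
u=t^{a_1q}\cdots t^{a_{s-1}q^{s-1}},\qquad W=u^{-1}h_\ell u .
\]
Then $W(a_0)=a_0-\eta(\ell,i)/3$, and so
\begin{equation}\label{eq:table}
\sgn\bigl(c_{a_0}-Wc_{a_0}W^{-1}\bigr)=\eta(\ell,i).
\end{equation}
Count each power $t^{\pm a_jq^j}$ as one factor, even if it is trivial. Then $Wc_{a_0}W^{-1}$ has $2(2s-1)+1=k-1$ factors. Each of them depends on just one of the parameters $\ell,a_0,\dots,a_{s-1}$. Hence the $j$-th factor comes from a list of $q$ elements, indexed by that parameter.

Take the vectors $p_j(x)\in K^k$ for all $j<k$ and all entries $x$ of the $j$-th list, and the vectors $p_k(c_a)$ for $0\le a<q$. Regard these $kq$ labeled vectors as vectors of $K^r$. Add $e_{k+1},\dots,e_r$, and then add arbitrary vectors until there are $n$. By Lemma~\ref{lem:cycle} and \eqref{eq:table}, each entry of $\eta$ is the negative of the orientation of an $r$-tuple whose labels do not depend on $\eta$. Lemma~\ref{lem:general} makes the configuration uniform and preserves these orientations.

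By Theorem~\ref{thm:char}, the resulting oriented matroid lies in $\calL_r$. Distinct tables give distinct chirotopes, so we obtain at least $2^{q^{s+1}-1}$ oriented matroids. As $s+1\ge2$, the $2^{O(n\log n)}$ oriented matroids realizable over $\R$ are a vanishing fraction of this number. \qed

\section{Two prescribed points in every rank}\label{sec:two}

The arrangements in this section have a projection to the plane under which their one-dimensional intersections become pseudolines. This allows us to lift Theorem~\ref{thm:levi}. A related condition on projections of pseudoplanes was used by Sharir and Ziv \cite{SZ} to bound the complexity of levels.

Let $r\ge4$. We call a continuous function $f$ \emph{homogeneous} if $f(\lambda x)=\lambda f(x)$ for all $\lambda\in\R$. We view a pseudoline $L$ as a centrally symmetric simple closed curve on $S^2$. Fix a homogeneous function $g_L$ on $\R^3$ that vanishes exactly on the cone over $L$. The antipodal map exchanges the two sides of $L$, so any such function has opposite signs on them.

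Let $\pi:\R^r\to\R^3$ be linear and let $\calA$ be a pseudoline arrangement. Let $(f_e)_{e\in E}$, with $|E|\ge r$, be a finite family of homogeneous functions on $\R^r$ whose only common zero is the origin. Write $Z_S$ for the common zero set of the functions indexed by $S$. We call these data \emph{fibered} if the following two conditions hold.
\begin{enumerate}[(F1)]
\item For every $(r-3)$-subset $S\subseteq E$, the map $\Phi_S=((f_e)_{e\in S},\pi)$ is a homeomorphism of $\R^r$.
\item For every $(r-2)$-subset $R\subseteq E$, the set $\pi(Z_R)$ is the cone over a member of $\calA$.
\end{enumerate}
For $L\in\calA$ we put $f_L=g_L\circ\pi$.

\begin{lemma}\label{lem:fibered}
For fibered data and every $V\subseteq\calA$, the functions $f_e$ with $e\in E\cup V$ define an arrangement of pseudospheres in $S^{r-1}$, and hence an oriented matroid of rank $r$.
\end{lemma}

\begin{proof}
Let $S\subseteq E$, $W\subseteq V$, and $e\in E\cup V$. We have to check two properties \cite[Section~5.1]{OM}. First, $Z_{S\cup W}$ must be the cone over a possibly empty sphere. Second, $f_e$ must either vanish on this sphere or cut it in a pseudosphere whose sides are given by the sign of $f_e$.

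Suppose $|S|\ge r-3$, and choose an $(r-3)$-subset $S'\subseteq S$. By (F1), $\pi$ identifies $Z_{S'}$ with $\R^3$. By (F2), each function not indexed by $S'$ then has the signs of $g_L$ or $-g_L$ for some $L\in\calA$. So both properties follow from the same properties of $\calA$.

Suppose $|S|\le r-4$, and choose an $(r-3)$-subset $S'\supseteq S$ of $E$ that contains $e$ if $e\in E$. The homogeneous homeomorphism $\Phi_{S'}$ takes $Z_{S\cup W}$ to $\R^{S'\setminus S}\times C$, where $C\subseteq\R^3$ is the common zero set of the $g_L$ with $L\in W$. This product is the cone over a join of two spheres. On it, $f_e$ is zero, or a coordinate of the first factor, or a function $g_L$ on the second factor. In each case both properties pass from the factors to the join.

The rank is $r$ because $Z_E=\{0\}$. By (F1) and (F2), no two of the functions have the same zero set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

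Let $\calC$ be the class of all oriented matroids obtained from Lemma~\ref{lem:fibered}. Consider two crossing points of a member, represented by $x,y\in\R^r$, that do not lie on a common element. By Theorem~\ref{thm:levi}, there is a pseudoline $L$ that belongs to $\calA$ or can be added to it and whose cone contains $\pi(x)$ and $\pi(y)$. If these two vectors are dependent, we prescribe auxiliary points arbitrarily. We have $L\notin V$, since $f_L$ vanishes at $x$ and $y$. Adding $L$ to $\calA$ and to $V$ gives the required extension within $\calC$. So $\calC$ is $2$-closed.

The upper bound on the number of uniform members holds for all oriented matroids of rank $r$. For the lower bound we follow the usual approach of resolving many multiple points independently; compare \cite[Section~7.4]{OM} and \cite{BFS}. Let $E$ consist of $n>r$ consecutive integers, starting with $-\lfloor n/2\rfloor$. For $t\in E$ put
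\[
\ell_t(x)=x_0+x_1t+\dots+x_{r-2}t^{r-2}+x_{r-1}t^r .
\]
Any $r-1$ of these forms are independent, by the Vandermonde determinant. The forms of an $r$-subset $T$ are dependent if and only if $\prod_{\tau\in T}(t-\tau)$ has no term of degree $r-1$, that is, if and only if $T$ has sum zero. There are $\Omega(n^{r-1})$ such \emph{zero-sum sets}. For each of them, the coefficients of this polynomial form a vector $v_T$ with $\ell_t(v_T)=0$ exactly for $t\in T$.

Choose $\pi$ generically. Then the linear forms satisfy (F1). Distinct $(r-2)$-subsets have distinct two-dimensional kernels, and their images under $\pi$ cut out distinct great circles on $S^2$.

For each zero-sum set $T$ choose a homogeneous function $\varphi_T$ that is smooth away from the origin and has $\varphi_T(v_T)=1$. We require the supports to lie in narrow double cones around the lines $\R v_T$ that meet only in the origin. For arbitrary signs $\eta_T$ put
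\[
f_t=\ell_t+\varepsilon\sum_{T:\ \max T=t}\eta_T\varphi_T ,
\]
where $\varepsilon>0$ is sufficiently small. The functions $\varphi_T$ are Lipschitz, so (F1) persists by the contraction principle. By the implicit function theorem, the curves $\pi(Z_R)\cap S^2$ with $|R|=r-2$ are $C^1$-close to the great circles above. Any two of them therefore cross in exactly one antipodal pair. They form a pseudoline arrangement $\calA$, and (F2) holds.

If an $r$-subset does not have sum zero, its linear forms have no common zero on $S^{r-1}$, and the same holds after the perturbation. Now let $T$ be a zero-sum set and $t=\max T$. For small $\varepsilon$, the set $Z_{T\setminus\{t\}}$ lies in the double cone around $\R v_T$. There the functions indexed by $T\setminus\{t\}$ are unperturbed, so $Z_{T\setminus\{t\}}=\R v_T$. Moreover,
\[
f_t(v_T)=\varepsilon\eta_T,\qquad f_u(v_T)=\ell_u(v_T)\ne0\quad\text{for }u\in E\setminus T.
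\]
Hence no $r$ of the functions have a common zero on $S^{r-1}$. The data are thus fibered, and with $V=\emptyset$ they give a uniform member of $\calC$. Its cocircuit with zero set $T\setminus\{t\}$ determines $\eta_T$. This yields $2^{\Omega(n^{r-1})}$ different members. \qed

{\small
\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika} 33 (1986), 62--71.

\bibitem{Artin} E.~Artin. \emph{Geometric Algebra}. Interscience, 1957.

\bibitem{BK} A.~Bachem and W.~Kern. Adjoints of oriented matroids. \emph{Combinatorica} 6 (1986), 299--308.

\bibitem{BFS} H.~Bergold, S.~Felsner, and M.~Scheucher. An extension theorem for signotopes. \emph{Proc.\ SoCG 2023}. arXiv:2303.04079.

\bibitem{Birkhoff} G.~Birkhoff. \emph{Lattice Theory}, 3rd edition. American Mathematical Society, 1967.

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented Matroids}, 2nd edition. Cambridge University Press, 1999.

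\bibitem{BG} V.~V. Bludov and A.~M.~W. Glass. A finitely presented orderable group with insoluble word problem. \emph{Bull.\ London Math.\ Soc.} 44 (2012), 85--98. arXiv:1008.0507.

\bibitem{Cheung} A.~L.~C. Cheung. Adjoints of a geometry. \emph{Canad.\ Math.\ Bull.} 17 (1974), 363--365.

\bibitem{FW} S.~Felsner and H.~Weil. Sweeps, arrangements and signotopes. \emph{Discrete Appl.\ Math.} 109 (2001), 67--94.

\bibitem{Fuchs} L.~Fuchs. \emph{Partially Ordered Algebraic Systems}. Pergamon Press, 1963.

\bibitem{Goodman} J.~E. Goodman. Proof of a conjecture of Burr, Gr\"unbaum, and Sloane. \emph{Discrete Math.} 32 (1980), 27--35.

\bibitem{GP81} J.~E. Goodman and R.~Pollack. Three points do not determine a (pseudo-)plane. \emph{J.~Combin.\ Theory Ser.~A} 31 (1981), 215--218.

\bibitem{GP86} J.~E. Goodman and R.~Pollack. Upper bounds for configurations and polytopes in $\R^d$. \emph{Discrete Comput.\ Geom.} 1 (1986), 219--227.

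\bibitem{Hilbert} D.~Hilbert. \emph{Grundlagen der Geometrie}. Teubner, 1899.

\bibitem{KPY} L.~K\"uhne, R.~Pendavingh, and G.~Yashfe. Von Staudt constructions for skew-linear and multilinear matroids. \emph{Combinatorial Theory} 3 (2023). arXiv:2012.07361.

\bibitem{Levi} F.~Levi. Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade. \emph{Ber.\ Math.-Phys.\ Kl.\ S\"achs.\ Akad.\ Wiss.} 78 (1926), 256--267.

\bibitem{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math.\ 1346, Springer, 1988, 527--543.

\bibitem{Neumann} B.~H. Neumann. On ordered division rings. \emph{Trans.\ Amer.\ Math.\ Soc.} 66 (1949), 202--252.

\bibitem{RG} J.~Richter-Gebert. Oriented matroids with few mutations. \emph{Discrete Comput.\ Geom.} 10 (1993), 251--269.

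\bibitem{SZ} M.~Sharir and C.~Ziv. On the complexity of the $k$-level in arrangements of pseudoplanes. \emph{Proc.\ SoCG 2019}.

\bibitem{Shor} P.~W. Shor. Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift}, American Mathematical Society, 1991, 531--554.

\bibitem{VY} O.~Veblen and J.~W. Young. \emph{Projective Geometry}, Volume~I. Ginn, 1910.

\bibitem{Ziegler} G.~M. Ziegler. Higher Bruhat orders and cyclic hyperplane arrangements. \emph{Topology} 32 (1993), 259--279.

\end{thebibliography}
}

\end{document}
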